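\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb,cite}

\title{A Broadcast Channel Argument for\\ Cooperative Power Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}[1][Proof]{\medskip\par\noindent{\bf #1:\ }}{\mbox{\,$\Box$}\par\medskip}

\newcommand{\hv}{\mathbf{h}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\pb}{\bar{p}}
\newcommand{\Rs}{R_{\mathrm{sum}}}

\begin{document}
\maketitle

\begin{abstract}
For the fading Gaussian multiple access channel with two cooperating users,
Kaya and Ulukus showed that the sum rate of block Markov superposition coding
is maximized by switching off, in each channel state, either the direct or the
relayed message of each user. We derive their result from a one-line broadcast
channel inequality, applied once to each user. The proof takes no derivatives,
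and it needs no saddle point or boundary analysis when both direct links are
strong. In a separate argument, we show that every optimal policy has this
structure except at ties, and that ties have probability zero under continuous
fading.
\end{abstract}

\noindent{\em Index terms:} Broadcast channel, fading, multiple access channel,
power control, user cooperation.

\section{Introduction}

Wireless transmitters overhear one another, and can use what they hear to send
part of their data jointly. When they also know the fading, they must decide in
each channel state how much power to spend on reaching the receiver and how much
on reaching a partner. One of these signals interferes with the other, so the
resulting rates are not concave in the powers.

The coding scheme goes back to the work of Willems, van der Meulen and
Schalkwijk on the multiple access channel (MAC) with generalized feedback
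\cite{willems}. Sendonaris, Erkip and Aazhang applied it to the fading Gaussian
MAC \cite{sea}. Kaya and Ulukus then introduced power control, and found that
two of the four message powers can be set to zero in every state
\cite[Proposition 1]{ku}. Their proof examines the signs of two partial
derivatives. This settles three of four cases. In the fourth, they appeal to a
higher order test, which is not written out, to discard a saddle point, and then
inspect the gradient on the boundary of a rectangle.

Mesbah and Davidson gave a convex reformulation and closed form allocations for
full-duplex cooperation \cite{md}; we have not compared our argument line by
line with their derivation. Bak{\i}m and Kaya carried the structure theorem over
to cooperative OFDMA, by invoking the proposition of \cite{ku} on each
subchannel \cite[Lemma 1]{bk}.

Our tool is the classical fact that the sum rate of a scalar Gaussian broadcast
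channel is maximized by serving only the stronger receiver \cite{cover,tse}. Its
counterpart for a single source and a relay is also well known: partial
decode-forward reduces to the better of decode-forward and direct transmission
\cite[Chapter 16]{egk}. The same rule is noted in \cite{ku} for the individual
rates of the cooperating users.

In this paper, we observe that this rule also governs the sum rate, once the
direct gain of each user is discounted by the interference from the other.
Applying it to the two users in turn proves all four cases together. This proof
is complete in Section 3. Like the argument of \cite{ku}, it shows that the
stated structure costs nothing. The proposition in \cite{ku} is worded more
strongly, as a necessary condition for optimality. That does not follow from a
state by state comparison, since the sum rate is a minimum of two terms and only
one of them is improved. In Section 4 we supply the missing step, and show by an
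example that an exception for ties is unavoidable.

\section{System Model}

We use the model of \cite{ku}. Throughout, $\{i,j\}=\{1,2\}$, and node $0$ is
the receiver. The channel outputs are
\[
Y_0=\sqrt{h_{10}}X_1+\sqrt{h_{20}}X_2+Z_0,\qquad Y_j=\sqrt{h_{ij}}X_i+Z_j,
\]
where $Z_k$ is Gaussian noise of variance $\sigma_k^2$. All nodes know the
fading state $\hv$. The normalized gains are $s_{i0}=h_{i0}/\sigma_0^2$ and
$s_{ij}=h_{ij}/\sigma_j^2$.

User $i$ spends power $p_{i0}$ on a message for the receiver, $p_{ij}$ on a
message for its partner, and $p_{U_i}$ on a codeword common to both users. We
write
\[
q_i=p_{i0}+p_{ij},\qquad p_i=q_i+p_{U_i}.
\]
A {\em policy} $\pv$ specifies the six powers as nonnegative measurable
functions of $\hv$, subject to $E[p_i]\leq\pb_i$. Let
\begin{align}
T_i&=1+\frac{s_{ij}p_{ij}}{1+s_{ij}p_{i0}},\\
A&=1+s_{10}p_1+s_{20}p_2+2\sqrt{s_{10}s_{20}p_{U_1}p_{U_2}},\\
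F&=(1+s_{10}p_{10}+s_{20}p_{20})\,T_1T_2 .
\end{align}
The rate constraints studied in \cite{ku} are
$R_i<E[\log((1+s_{i0}p_{i0})T_i)]$ and $R_1+R_2<\Rs$, where
\begin{equation}\label{sum}
\Rs=\min\{E[\log A],\,E[\log F]\}.
\end{equation}
Our $F$ is the product denoted by $BC$ there. As in \cite{ku}, we start from the
fact that redividing $q_i$ between $p_{i0}$ and $p_{ij}$ affects neither $A$ nor
the power constraints.

\section{Structure of the Optimal Policies}

We first show that a user never gains by dividing its power between its two
messages.

\begin{proposition}[Kaya and Ulukus]\label{main}
Every policy can be replaced by one which has the same $p_i$ and $p_{U_i}$, has
a sum rate at least as large, and satisfies the following in every state:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $s_{12}>s_{10}$ and $s_{21}>s_{20}$, then $p_{10}=p_{20}=0$.
\item If $s_{12}>s_{10}$ and $s_{21}\leq s_{20}$, then $p_{10}=p_{21}=0$.
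\item If $s_{12}\leq s_{10}$ and $s_{21}>s_{20}$, then $p_{12}=p_{20}=0$.
\item If $s_{12}\leq s_{10}$ and $s_{21}\leq s_{20}$, then $p_{12}=p_{21}=0$, or
$p_{10}=p_{21}=0$, or $p_{12}=p_{20}=0$.
\end{enumerate}
In particular, it suffices to maximize $\Rs$ over such policies.
\end{proposition}

\begin{Proof}
Let $g,s,x,y\geq0$ and $m=\max\{g,s\}$. Raising both $g$ and $s$ to $m$ gives
\begin{equation}\label{bc}
(1+gx)\Big(1+\frac{sy}{1+sx}\Big)\leq(1+mx)\Big(1+\frac{my}{1+mx}\Big)=1+m(x+y).
\end{equation}
Equality holds if $s\geq g$ and $x=0$, or if $s\leq g$ and $y=0$. Now write
\begin{equation}\label{factor}
F=(1+s_{j0}p_{j0})\,T_j\cdot(1+g_ip_{i0})\,T_i,\qquad
g_i=\frac{s_{i0}}{1+s_{j0}p_{j0}} .
\end{equation}
The powers of user $i$ enter only through $(1+g_ip_{i0})T_i$, which is the left
side of (\ref{bc}) with $(g,s,x,y)=(g_i,s_{ij},p_{i0},p_{ij})$. Hence neither
$F$ nor $\Rs$ decreases under the following {\em update of user $i$}:
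\begin{center}
put all of $q_i$ on $p_{ij}$ if $s_{ij}>g_i$, and on $p_{i0}$ otherwise.
\end{center}

In cases 1, 2 and 4, update user 1 and then user 2. If the first update selects
$p_{10}=0$, then $g_2=s_{20}$, so the second selects $p_{20}=0$ in case 1 and
$p_{21}=0$ in cases 2 and 4. The only other possibility is $s_{12}\leq g_1$.
Since $g_1\leq s_{10}$, we are then in case 4 with $p_{12}=0$, where either
outcome for user 2 is allowed. Case 3 is case 2 with the users exchanged.
\end{Proof}

In words, each user faces a broadcast channel with gain $s_{ij}$ to its partner
and gain $g_i$ to the receiver, and serves the stronger of the two. The
difference $g_i-s_{ij}$ has the same sign as the corresponding partial
derivative in \cite{ku}. The saving comes from (\ref{bc}), which moves a user
directly to its best endpoint, so that critical points never need to be
classified.

Concavity follows by substitution, as in \cite{ku}. Since the union of the three
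options in case 4 is not convex, one option must be chosen in advance, as it is
there.

\begin{corollary}\label{concave}
Fix one of the three options in each state of case 4, measurably in $\hv$. The
policies obeying these choices and cases 1--3 form a convex set, on which $\Rs$
is concave.
\end{corollary}

\begin{Proof}
The constraints are linear. In each state, $F$ is a fixed one of the functions
\begin{equation}\label{corners}
\begin{array}{ll}
(1+s_{12}q_1)(1+s_{21}q_2),\quad &(1+s_{12}q_1)(1+s_{20}q_2),\\[2pt]
(1+s_{10}q_1)(1+s_{21}q_2),\quad &1+s_{10}q_1+s_{20}q_2,
\end{array}
\end{equation}
and each has a concave logarithm. The geometric mean is concave, so $A$ and
$\log A$ are concave as well. Expectations and minima preserve concavity.
\end{Proof}

The individual rates are covered by (\ref{bc}) with $g=s_{i0}$. For given $q_1$
and $q_2$, both of their bounds are maximized by the allocations in cases 1--3
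and by the first option in case 4.

\section{Necessity of the Structure}

We now ask whether {\em every} maximizer of $\Rs$ obeys the four rules of
Proposition~\ref{main}. In this section we assume that $\pb_1,\pb_2>0$, and that
each of the four gains $s$ is positive with $E[\log(1+s)]<\infty$, so that all
rates are finite. Some such assumption is needed. For instance, if $\pb_2=0$,
then user 1 attains $F=A$ by sending everything directly, whatever the value of
$s_{12}$.

We call user $i$ {\em tied} in a state if $q_i>0$ and $s_{ij}=g_i$. The
inequality (\ref{bc}) is strict if $s>g$ and $x>0$, or if $s<g$ and $y>0$. Thus,
an update that changes the powers of an untied user strictly increases $F$.

\begin{proposition}\label{nec}
Let $\pv^*$ maximize $\Rs$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] $\pv^*$ obeys rules 1--4 in almost every state in which neither user
is tied. This includes almost all states of case 1, of case 2 with
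$s_{21}<s_{20}$, and of case 3 with $s_{12}<s_{10}$.
\item[(b)] If the distribution of $\hv$ has no atoms and $s_{ij}\neq s_{i0}$
almost surely for both users, then $\pv^*$ obeys rules 1--4 almost surely.
\end{enumerate}
\end{proposition}

Part (b) applies, for example, to independent Rayleigh fading links. For the
proof, we must turn a surplus in $E[\log F]$ into a gain in $E[\log A]$. We do so
by shifting power to the common codeword, an idea used informally in
\cite[Section 4.1]{ku}.

\begin{lemma}\label{trade}
For any policy, let $W=2\sqrt{s_{10}s_{20}q_1\pb_2}/A$ and
$\kappa=E[\log(1+W)]$. For each $0<\epsilon<1$, there is a policy with
\begin{align}
E[\log\tilde F]&\geq E[\log F]+3\log(1-\epsilon),\label{tradeF}\\
E[\log\tilde A]&\geq E[\log A]+\log(1-\epsilon^2)+\kappa\,\epsilon^{3/2}.
\label{tradeA}
\end{align}
\end{lemma}

\begin{Proof}
User 1 scales $p_{10}$ and $p_{12}$ by $1-\epsilon$, and adds $\epsilon q_1$ to
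$p_{U_1}$. User 2 scales all its powers by $1-\epsilon^2$, and adds
$\epsilon^2\pb_2$ to $p_{U_2}$. The power constraints still hold. Each of the
three factors of $F$ keeps at least a fraction $1-\epsilon$ of its value, which
gives (\ref{tradeF}). By the Cauchy--Schwarz inequality,
\[
\sqrt{\tilde p_{U_1}\tilde p_{U_2}}\geq
\sqrt{(1-\epsilon^2)p_{U_1}p_{U_2}}+\epsilon^{3/2}\sqrt{q_1\pb_2},
\]
so $\tilde A\geq(1-\epsilon^2)A\,(1+\epsilon^{3/2}W)$. Since
$\log(1+tW)\geq t\log(1+W)$ for $0\leq t\leq1$, we obtain (\ref{tradeA}).
\end{Proof}

\begin{Proof}[Proof of Proposition~\ref{nec}]
Let $R$ be the maximum sum rate.

(a) Suppose that updating user 1 changes $\pv^*$ on a set of positive
probability on which user 1 is untied. The updated policy has $E[\log A]\geq R$,
$E[\log F]>R$ and $\kappa>0$. For small $\epsilon$, Lemma~\ref{trade} makes both
expectations larger than $R$, a contradiction. The same holds for user 2. Hence,
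in almost every state without ties, $\pv^*$ is unchanged by the two updates in
the proof of Proposition~\ref{main}, and so it obeys the rules.

A user with $s_{ij}>s_{i0}$ is never tied, and therefore has $p_{i0}=0$ almost
surely. Then $g_j=s_{j0}$, so its partner can be tied only if $s_{ji}=s_{j0}$.
This gives the second assertion.

(b) By (a) and symmetry, it suffices to exclude that user 1 is tied on a set $S$
of positive probability. Since $s_{12}\neq s_{10}$, such a tie requires
$p_{20}>0$. Shrink $S$ so that, on it, all gains and powers are bounded, and the
gains, $q_1$ and $p_{20}$ are bounded away from zero.

In a state of $S$, add a small amount $z$ of either sign to $p_{20}$, and then
update user 1. By (\ref{bc}) and (\ref{factor}), $F$ becomes
\[
T_2(z)\max\{N(1+s_{12}q_1),\;N+s_{10}q_1\},\qquad N=1+s_{20}(p_{20}+z),
\]
where $T_2(z)$ is $T_2$ evaluated at $p_{20}+z$. Because of the tie, at $z=0$
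the two entries of the maximum are equal and $F$ has its original value. Their
slopes in $z$ differ by $s_{20}s_{12}q_1>0$. Therefore, uniformly on $S$,
$\log F$ changes by $\alpha z+\beta|z|+O(z^2)$ and $\log A$ changes by
$\gamma z+O(z^2)$, where $\alpha,\beta,\gamma$ are bounded functions of the
state and $\beta>0$.

As there are no atoms, we can divide $S$ into four parts of positive
probability. Three homogeneous linear equations in four unknowns have a nonzero
solution. So there is a nonzero function $w$, constant on each part and zero off
$S$, with $E[w]=E[\alpha w]=E[\gamma w]=0$. Let $c=E[\beta|w|]>0$. For small
$\eta>0$, the choice $z=\eta w$ gives a policy with
\[
E[\log F]\geq R+c\eta-O(\eta^2),\qquad E[\log A]\geq R-O(\eta^2).
\]
Its $\kappa$ stays bounded away from zero as $\eta\to0$, since $W$ does so on
$S$. Now apply Lemma~\ref{trade} with $\epsilon=c\eta/6$. The two expectations
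become at least $R+c\eta/2-O(\eta^2)$ and $R+\kappa(c\eta/6)^{3/2}-O(\eta^2)$.
Both exceed $R$ for small $\eta$, a contradiction.
\end{Proof}

\subsection{An Optimal Policy with a Tie: An Example}

The exception for ties cannot be dropped for general fading distributions. Take
a constant channel with $s_{10}=2$, $s_{12}=s_{20}=1$ and $s_{21}=1/4$, and let
$\pb_1=\pb_2=1$. This is case 4, with strict inequalities. By (\ref{corners}),
its three options give values of $F$ at most $4$, $4$ and $15/4$, so
Proposition~\ref{main} implies $\Rs\leq\log4$.

The policy with $p_{10}=p_{12}=1/2$, $p_{20}=1$ and all other powers zero has
$A=F=4$. It is therefore optimal, although it satisfies none of the three
options. Here $g_1=s_{12}=1$, so user 1 is tied. At ties, then, the proposition
of \cite{ku} must be read as saying that an optimal policy can be chosen to obey
the rules.

\section{Conclusions}

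We have derived the structure of sum rate optimal cooperative power control from
one inequality: given its partner's powers, each user should serve only the
stronger receiver of a two receiver broadcast channel. One such step per user
yields all four cases of the result of Kaya and Ulukus. We have also shown that
the structure is forced on every optimal policy except at ties, which may occur
for discrete fading but have probability zero for continuous fading.

\end{document}
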